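\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\sus}{\subseteq}

\begin{document}

\title[Triangulations from Artin monomial ideals]
{Triangulations and resolutions derived from Artin monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polarization, Artin monomial ideal, regular quotient, triangulated ball, cellular resolution, complex of boxes}
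\subjclass[2020]{Primary: 13F55; Secondary: 05E40, 05E45}

\begin{abstract}
We determine which triangulated balls are obtained from polarizations of Artin monomial ideals by joining variables. They are those in which every interior face of codimension two is on at most four facets. We also determine, for each polarization, which variables may be joined. This solves two problems of G.~Fl{\o}ystad, I.~Gabrielsen and A.~Mafi.

The local condition also forces the topology. A Cohen-Macaulay pseudomanifold which fulfills it is a constructible ball, or a join of boundaries of simplices. No coloring, ambient sphere or simple connectivity is assumed.

Both results rest on a structure theorem for resolutions. Every linear cellular resolution by boxes, of any monomial ideal, is a specialization of the resolution of the Alexander dual of a polarized Artin monomial ideal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
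\tableofcontents

\section{Introduction}

Fl{\o}ystad, Gabrielsen and Mafi \cite{FGM} proved that polarizations of Artin monomial ideals are Stanley-Reisner (SR) ideals of balls or spheres. These triangulations are special: a path with five vertices is not among them. Many more appear when one afterwards joins variables, for instance all triangulated polygons and all squeezed balls. We determine exactly what is reached in this way:

\medskip
\begin{center}
\fbox{\parbox{12.5cm}{The SR-ideal of a triangulated ball is a {\it regular quotient} of a polarization of an Artin monomial ideal if and only if every interior face of codimension two is on {\it three or four} facets.}}
\end{center}
\medskip

This answers \cite[Problem 4]{FGM}, which asks for a decision class by class, for all triangulated balls at once. We now explain the notions involved and state the results in full.

\medskip
\noindent{\bf Joining variables.}
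Fix a field $k$, and write $k[V]$ for the polynomial ring on a finite set $V$. A surjection $f:A\to V$ gives a map $k[A]\to k[V]$, whose kernel is generated by $|A|-|V|$ variable differences. If these are a regular sequence for $k[A]/J$, where $J$ is a monomial ideal, the image $f(J)$ is a {\it regular quotient} of $J$. If also $J$ is squarefree, then $J$ is a {\it polarization} of $f(J)$.

So we start with an Artin monomial ideal, pass up to a polarization, and pass down again along another surjection.

\begin{exam}\label{ex:intro}
Let $X$ be the disc with triangles
\[ 012,\quad 023,\quad 034,\quad 014,\quad 125,\quad 346. \]
Its only interior vertex is $0$, which is on four triangles. The two triangles avoiding $0$ are not adjacent. We therefore split $x_0$ into two variables, and the SR-ideal of $X$ becomes
\[ J=(x_1x_3,\ x_2x_4,\ x_0'x_5,\ x_0''x_6,\ x_3x_5,\ x_4x_5,\ x_1x_6,\ x_2x_6,\ x_5x_6). \]
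Now send $x_1,x_3\mapsto x$, and $x_2,x_4\mapsto y$, and $x_0',x_5\mapsto z$, and $x_0'',x_6\mapsto w$. This exhibits $J$ as a polarization of
\[ (x^2,y^2,z^2,w^2,xz,yz,xw,yw,zw). \]
\end{exam}

\noindent{\bf Geometric setting.}
A {\it ridge} of a pure simplicial complex is a face of codimension one. The complex is {\it thin} if each ridge is on at most two facets. In a thin Cohen-Macaulay (CM) complex, the link of a face of codimension two is a path or a cycle. A thin complex is {\it short} if no such link is a cycle of length $\geq 5$. Paths may have any length.

Our main result is the following. (In statements about regular quotients we always leave out the full simplex on $V$, whose SR-ideal is zero.)

\medskip
\noindent{\bf Theorem \ref{thm:main}.}
{\it A thin CM complex is short if and only if its SR-ideal is a regular quotient of a polarization of an Artin monomial ideal. Such a complex is constructible, and is either a PL ball or a join of boundaries of simplices.}

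\medskip
The ball theorem \cite[Thm.~4.3]{FGM} is the topological conclusion in the case that the complex is given as a full-dimensional sub-complex of a join of boundaries of simplices. Here a condition in codimension two replaces the ambient sphere. The bound four cannot be raised: the six-vertex real projective plane is thin, it is CM when $\operatorname{char}k\ne2$, and its vertex links are pentagons.

The polarization in the theorem is canonical, and is determined by the dual graph of the complex, Corollary \ref{cor:unique}. In the other direction, Theorem \ref{thm:join} describes which joinings of variables in a polarization are regular, which are squarefree, and which give balls. This is \cite[Problem 2]{FGM}.

\medskip
\noindent{\bf Dual geometric setting.}
The Alexander dual of a polarization of an Artin monomial ideal is a {\it rainbow ideal}: the variables come in color classes, and each generator has one variable of each color. Its minimal resolution is linear and is supported on products of simplices \cite[Thm.~5.6]{FGM}.

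Such cells make sense without colors. A {\it box} is a direct Minkowski sum of coordinate simplices in $\RR^V$, with vertices read as monomials. We prove that a resolution made of boxes always carries a hidden coloring.

\medskip
\noindent{\bf Theorem \ref{thm:box}.}
{\it A monomial ideal, squarefree or not, has a box resolution if and only if it is a regular quotient of a rainbow ideal with linear resolution. Every box resolution is the image of the minimal resolution of such a rainbow ideal.}

\medskip
The natural way to find the colors is to carry the factors of a box from cell to cell. The difficulty is that they may come back permuted after a closed path. Since we only know that homology over one field vanishes, we cannot appeal to the fundamental group. We show instead that each family of parallel factors is acyclic, and then use Euler characteristics to show that each family accounts for exactly one color.

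\medskip
We describe the work leading up to this. Fl{\o}ystad and Orlich \cite{FO} solved both problems for stacked complexes. These correspond to the ideals $(x_1,\dots,x_n)^2$, whose polarizations were classified in \cite{AFL}. Squeezed balls are treated in \cite[Sec.~11]{FGM}. Short complexes without boundary were classified by Deza, Dutour and Shtogrin \cite{DDS}, see also \cite{YM}. Lemma \ref{lem:closed} is their result. Carrying colors along paths of facets is in the spirit of Joswig's projectivities \cite{Jo}, but we apply it to the complements of the facets.

Complexes of boxes were introduced by Corso and Nagel \cite{CN} and Nagel and Reiner \cite{NR}. Further box resolutions come from cointerval hypergraphs \cite{DE} and from fine mixed subdivisions \cite{DJS}. Nematbakhsh \cite{Ne} pointed out that many known linear resolutions belong to rainbow ideals or their specializations. Theorem \ref{thm:box} shows that for boxes this is always so. Our zones are modelled on those of mixed subdivisions, as used by Santos \cite{Sa}. A combinatorial theory of the colored objects, under the name of ample sets, is given by Chepoi and Maat \cite{CM}.

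\medskip
The article is organized as follows.

\medskip
\noindent{\bf Part I, Sections \ref{sec:pre}--\ref{sec:join}: Joining variables.}
We recall background and describe the regular quotients of a given polarization.

\medskip
\noindent{\bf Part II, Section \ref{sec:box}: Box resolutions.}
We construct the zones and prove Theorem \ref{thm:box}.

\medskip
\noindent{\bf Part III, Sections \ref{sec:short}--\ref{sec:further}: Triangulations.}
Section \ref{sec:short} proves the main theorem. Section \ref{sec:cons} gives consequences and examples, and Section \ref{sec:further} states what remains open.

\section{Preliminaries}\label{sec:pre}

Homology has coefficients in $k$. A cell complex is {\it acyclic} if it is non-empty and its reduced homology vanishes. For $R\sus V$ we write $m(R)=\prod_{v\in R}v$, and $\Delta(R)\sus\RR^V$ for the simplex with vertices $R$.

\subsection{Simplicial complexes}
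Let $X$ be a pure complex on $V$. Elements of $V$ need not be vertices of $X$. A {\it cofacet} is the complement in $V$ of a facet. The SR-ideal $J(X)$ is the intersection of the primes generated by the cofacets. Its Alexander dual $I(X)$ is generated by the monomials of the cofacets. The {\it dual graph} has the facets as nodes, adjacent when they share a ridge.

If $X$ is CM, then its links are CM, its reduced homology vanishes below the top dimension, and its dual graph is connected \cite{St}. Being thin or short passes to links and to pure full-dimensional sub-complexes.

A pure complex is {\it constructible} if it has one facet, or is a union of two constructible complexes of its own dimension, whose intersection is constructible of dimension one less.

\begin{fact}[{\cite[Thm.~11.4]{Bj}}]\label{f:ball}
A thin constructible complex is a PL sphere if every ridge is on two facets, and otherwise a PL ball.
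\end{fact}

\begin{fact}[{\cite[Lemma 2.2]{FGM}}]\label{f:union}
Let $X_1$, $X_2$ and $X_1\cup X_2$ be CM of dimension $q$, with $\dim (X_1\cap X_2)<q$. Then $X_1\cap X_2$ is CM of dimension $q-1$.
\end{fact}

We also use the homological nerve theorem. If a finite cell complex is covered by sub-complexes whose non-empty intersections are all acyclic, then it has the homology of the nerve of the cover.

\subsection{Cellular resolutions}
Let $C$ be a finite regular cell complex with a monomial on each vertex. Label each cell by the least common multiple of the labels of its vertices. This gives a free cellular complex, with an augmentation to the polynomial ring. By \cite[Prop.~1.2]{BS} it resolves the ideal of the vertex labels if and only if, for every monomial $u$, the cells with label dividing $u$ form an acyclic or empty sub-complex. We then say that $C$ {\it supports a resolution}.

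\begin{lemma}\label{lem:euler}
Suppose $C$ supports a resolution. For a variable $x$, let $\deg_xB$ be its exponent in the label of the cell $B$. Then
\[ \sum_{B\in C}(-1)^{\dim B}\deg_xB=\min_{B\in C}\deg_xB. \]
\end{lemma}

\begin{proof}
Let $C_j$ be the sub-complex where $\deg_x\le j$. The left side is $\sum_{j\ge0}(\chi(C)-\chi(C_j))$. Each term is $1$ if $C_j$ is empty, and $0$ otherwise.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{lem:lift}
Let $f:A\to V$ be a surjection, and $F_\bullet$ a finite complex of finitely generated graded free $k[A]$-modules in homological degrees $\geq0$. Suppose $F_\bullet\otimes k[V]$ is exact in positive degrees. Then so is $F_\bullet$, and the variable differences of $f$ are a regular sequence for $H_0(F_\bullet)$.
\end{lemma}

\begin{proof}
By induction it is enough to treat one difference $\theta$. By the long exact sequence, $\theta$ is surjective on $H_i(F_\bullet)$ for $i>0$ and injective on $H_0(F_\bullet)$. Now use Nakayama's lemma.
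\end{proof}

\subsection{Polarizations and rainbow ideals}
Let $A=A_1\sqcup\dots\sqcup A_n$. We call its elements {\it letters}, and those of $A_i$ have {\it color} $i$. Let $T\sus A_1\times\dots\times A_n$ be non-empty. We regard each $t\in T$ as an $n$-subset of $A$. A letter is {\it used} if it is in some $t$.

Let $X(T)$ be the complex on $A$ whose cofacets are the $t\in T$. It is thin, and two elements of $T$ are adjacent in its dual graph when they differ in one coordinate. Write $J(T)$ for its SR-ideal and $I(T)$ for the Alexander dual, the rainbow ideal. Let $C(T)$ be the cell complex of all $\Delta(R_1)\times\dots\times\Delta(R_n)$ with $R_1\times\dots\times R_n\sus T$.

\begin{fact}[{\cite[Prop.~3.6, Thm.~5.6, Cor.~5.8]{FGM}}]\label{f:acyclic}
The following are equivalent.
\begin{itemize}
\item[a.] $J(T)$ is a polarization of an Artin monomial ideal, by $A_i\mapsto x_i$.
\item[b.] $X(T)$ is CM.
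\item[c.] $I(T)$ has a linear resolution.
\item[d.] $C(T\cap (R_1\times\dots\times R_n))$ is acyclic or empty for all $R_i\sus A_i$.
\end{itemize}
In this case $C(T)$ supports the minimal free resolution of $I(T)$. Every polarization of an Artin monomial ideal is such a $J(T)$.
\end{fact}

As in \cite{FGM} we then call $T$ {\it acyclic}. By d, a non-empty intersection of an acyclic set with a product $R_1\times\dots\times R_n$ is acyclic.

\section{Regular quotients of a polarization}\label{sec:join}

We fix a polarization and describe its regular quotients. This also gives the necessity of the local condition in the main theorem.

For an acyclic $T$ and a surjection $f:A\to V$, consider these conditions on all $t,t'\in T$:
\begin{itemize}
\item[(i)] $f$ is injective on $t$.
\item[(ii)] If $f(t)=f(t')$, then $t=t'$.
\item[(iii)] If $|f(t)\setminus f(t')|=1$, then $|t\setminus t'|=1$.
\end{itemize}

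\begin{theorem}\label{thm:join}
Let $T$ be acyclic and $J'=f(J(T))$.
\begin{itemize}
\item[a.] $J'$ is a regular quotient along $f$ if and only if {\rm(i)} holds.
\item[b.] Assume {\rm(i)}. Then $J'$ is squarefree if and only if {\rm(ii)} holds. In that case $J'=J(X)$, where $X$ is the CM complex with cofacets $f(t)$, $t\in T$.
\item[c.] Assume {\rm(i)} and {\rm(ii)}. Then $X$ is thin if and only if {\rm(iii)} holds. In that case $X$ is short.
\end{itemize}
\end{theorem}

By Theorem \ref{thm:main} below, condition (iii) in part c is then also equivalent to $X$ being a ball or a join of boundaries of simplices.

\begin{proof}
a. The ring $k[A]/J(T)$ is CM of dimension $|A|-n$. So the $|A|-|V|$ differences are a regular sequence if and only if $J'$ has height $n$. The radical of $J'$ is the intersection of the primes $(f(t))$, so its height is the least of the numbers $|f(t)|$.

b. Now $k[V]/J'$ is CM of multiplicity $|T|$. It has no embedded primes, and its minimal primes are the linear primes $(f(t))$. So it is reduced if and only if there are $|T|$ distinct such primes.

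c. For a pure complex with facets of cardinality $d$, let $r(\rho)$ be the number of facets on the ridge $\rho$. In terms of the $f$-vector and the $h$-vector,
\[ \sum_\rho (r(\rho)-1)=df_{d-1}-f_{d-2}=\sum_i ih_i. \]
The complexes $X$ and $X(T)$ have the same $h$-polynomial. Since $X(T)$ is thin, the sum above for $X$ is the number of edges of the dual graph of $X(T)$. These edges map injectively to edges of the dual graph of $X$, and (iii) says that this map is onto. The dual graph of $X$ has $\sum_\rho\binom{r(\rho)}2$ edges. This equals $\sum_\rho(r(\rho)-1)$ if and only if all $r(\rho)\le2$.

Assume (iii), and let the link of a face $\sigma$ of codimension two be a cycle $v_1,\dots,v_p$, with indices modulo $p$. Let $f(t_j)$ be the cofacet of $\sigma\cup\{v_j,v_{j+1}\}$. Give each element of $f(t_j)$ the color of its preimage in $t_j$. By (iii), $t_j$ and $t_{j+1}$ differ in one coordinate. So in passing from $f(t_j)$ to $f(t_{j+1})$ the common elements keep their colors, and $v_j$ enters with the color of $v_{j+2}$, which leaves.

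The cofacets $f(t_j)$ containing a given $v_i$ are consecutive. Hence $v_i$ has a well-defined color $c_i$, and $c_i=c_{i+2}$. If $p\ge5$, both $v_1$ and $v_3$ are in $f(t_4)$, whose elements have distinct colors. This is a contradiction.
\end{proof}

\section{Box resolutions come from rainbow ideals}\label{sec:box}

We now start from a resolution with no colors, and construct them. This section is the core of the article.

\subsection{Box complexes}

\begin{defi}
A {\it box} of degree $n$ is a multiset $B=\{R_1,\dots,R_n\}$ of non-empty subsets of $V$, its {\it factors}, such that the polytope $\Delta(R_1)+\dots+\Delta(R_n)$ has dimension $\sum_i(|R_i|-1)$. Equivalently, the bipartite incidence graph between factors and elements of $V$ is a forest.
\end{defi}

The polytope is then the product of the simplices $\Delta(R_i)$. Its faces are the boxes obtained by shrinking factors. Each vertex comes from a unique choice of an element in each factor, and we label it by the product of these elements. The label of $B$ is then $\prod_i m(R_i)$. Note that two factors of a box have at most one element in common.

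\begin{defi}
A {\it box complex} is a finite set of boxes of the same degree, closed under taking faces. It is a regular cell complex, with the boxes glued abstractly along their common faces. A non-empty box complex of degree $n\geq1$ is a {\it box resolution} of the ideal of its vertex labels if it supports a resolution.
\end{defi}

A box resolution is linear, and hence minimal.

\begin{theorem}\label{thm:box}
\leavevmode
\begin{itemize}
\item[a.] Let $T$ be acyclic and $I=f(I(T))$ a regular quotient. Then $f$ maps $C(T)$ isomorphically onto a box resolution of $I$.
\item[b.] Every box resolution of a monomial ideal $I\sus k[V]$ is obtained as in {\rm a}.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of part a]
The minimal resolution supported on $C(T)$ specializes to a minimal resolution of $I$. So distinct elements of $T$ give distinct monomials in $k[V]$. For a cell $R_1\times\dots\times R_n$ of $C(T)$, it follows that $f$ is injective on each $R_i$. The incidence graph of the $f(R_i)$ has no cycle, since the two perfect matchings of a cycle would give two vertices with the same monomial. So cells map to boxes. Distinct cells have distinct vertex sets, and so map to distinct boxes. The specialized resolution is the free cellular complex of this box complex.
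\end{proof}

For the proof of part b we fix a box resolution $C$ of degree $n$.

\subsection{Sheets and zones}
Let $\tau\sus V$ with $|\tau|\ge2$. A cell has at most one factor containing $\tau$. The cells with such a factor are a basis of a quotient $E_\tau$ of the cellular chain complex of $C$.

\begin{lemma}\label{lem:vanish}
$H_p(E_\tau)=0$ for $p\ge|\tau|$.
\end{lemma}

\begin{proof}
For $\alpha\in\ZZ^\tau$ let $C^\alpha$ consist of the cells with $\deg_vB\le\alpha_v$ for all $v\in\tau$. It is acyclic or empty. Let $Q^\alpha$ be the relative chain complex of
\[ \Big(C^\alpha,\ \bigcup_{v\in\tau}C^{\alpha-e_v}\Big). \]
All intersections of the $C^{\alpha-e_v}$ are of the form $C^\beta$. By the nerve theorem their union has the homology of a simplicial complex on at most $|\tau|$ vertices. So its reduced homology vanishes in degrees $\ge|\tau|-1$. Hence $H_p(Q^\alpha)=0$ for $p\ge|\tau|$.

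The basis of $Q^\alpha$ consists of the cells whose exponents on $\tau$ are exactly $\alpha$. Its differential only removes elements outside $\tau$ from the factors. So the cells with a factor containing $\tau$ span a {\it direct summand} of $Q^\alpha$.

Filter $E_\tau$ by $\sum_{v\in\tau}\deg_vB$. The graded pieces are direct sums of these summands, and the lemma follows.
\end{proof}

For $R\sus V$ with $|R|\ge2$, let $C_R$ be the complex of boxes $B'$ of degree $n-1$ such that $B'\cup\{R\}$ is in $C$. (The box of degree $0$ is a point.) If $R\sus R'$ then $C_{R'}\sus C_R$.

\begin{defi}
A {\it sheet} is a pair $(R,Y)$ where $|R|\geq2$ and $Y$ is a connected component of $C_R$. We put $(R,Y)\le(R',Y')$ if $R\sus R'$ and $Y\supseteq Y'$. A {\it zone} is a maximal sheet.
\end{defi}

Below a zone $z=(\mu,Z)$ there is exactly one sheet $(R,Y_R)$ for each $R\sus\mu$ with $|R|\ge2$. Namely, $Y_R$ is the component of $C_R$ containing $Z$.

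\begin{prop}\label{prop:sheet}
For every sheet $(\tau,Y)$ the complex $Y$ is acyclic, and the sheet lies below exactly one zone.
\end{prop}

\begin{proof}
We use descending induction on $|\tau|$. The basis elements of $E_\tau$ are the products $\Delta(R)\times B'$ with $R\supseteq\tau$ and $B'\in C_R\sus C_\tau$. Those with $B'\in Y$ span a direct summand $E$. Those which also have $R=\tau$ span a sub-complex $E'\sus E$. It is the chain complex of $Y$, shifted up by $|\tau|-1$.

The quotient $E/E'$ is spanned by the cells of the sheets strictly above $(\tau,Y)$. By induction each of these sheets lies below a unique zone. So $E/E'$ is a direct sum, with one summand for each of the $s$ zones $(\mu,Z)$ strictly above $(\tau,Y)$.

The summand of $(\mu,Z)$ is the total complex of a double complex, made from the chain complexes of the $Y_R$ with $\tau\subsetneq R\sus\mu$. These $Y_R$ are acyclic by induction. Taking their homology first leaves one copy of $k$ for each $R$, in degree $|R|-1$. What is left is the chain complex of the simplex on $\mu\setminus\tau$, with its vertices in degree $|\tau|$. Hence $E/E'$ has homology $k^s$ in degree $|\tau|$, and no other homology.

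For $p\ge|\tau|$, Lemma \ref{lem:vanish} now gives an exact sequence
\[ 0=H_{p+1}(E/E')\to H_{p-|\tau|+1}(Y)\to H_p(E)=0. \]
As $Y$ is connected, it is acyclic. The exact sequence
\[ 0=H_{|\tau|}(E)\to H_{|\tau|}(E/E')=k^s\to H_0(Y)=k \]
gives $s\le1$. If $s=0$, then $(\tau,Y)$ is itself a zone.
\end{proof}

Let $R$ be a factor of a cell $B$, with $|R|\ge2$. It determines the sheet $(R,Y)$ with $B\setminus\{R\}\in Y$, and so a zone $z$. We call $R$ a {\it $z$-factor} of $B$. It stays a $z$-factor in every face of $B$ in which it keeps at least two elements. Indeed, shrinking the other factors does not change the sheet, and shrinking $R$ leads to a lower sheet.

\subsection{Zones are color classes}

\begin{proof}[Proof of Theorem \ref{thm:box}, part b]
For each zone $z=(\mu,Z)$ introduce a set of new variables $A_z=\{a_z\mid a\in\mu\}$, and put $f(a_z)=a$.

\medskip
\noindent{\bf Step 1: New labels.}
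Fix $a_z$. For a vertex $w$ of a cell $B$, let $N_B(w)$ be the number of $z$-factors of $B$ in which $w$ chooses $a$. The change of $N_B$ along an edge depends only on that edge, and not on $B$. These changes therefore form an integral $1$-cocycle on $C$.

Since $H_1(C;k)=0$, we have $H^1(C;\ZZ)=0$. So the cocycle is the coboundary of an integer function $h_{a_z}$ on the vertices, which we normalize to have minimum $0$. On each cell,
\begin{equation}\label{eq:h}
 h_{a_z}=N_B+c_{a_z}(B)
\end{equation}
for a constant $c_{a_z}(B)$. Some vertex of $B$ avoids $a$ in all $z$-factors, so $c_{a_z}(B)\ge0$.

Give the vertex $w$ the new label $\prod_{a_z} a_z^{h_{a_z}(w)}$, and give cells the least common multiples. By \eqref{eq:h}, removing $a$ from a $z$-factor divides the new label by $a_z$. It divides the old label by $a$. As $C$ is connected, there is a Laurent monomial $g$ such that for all cells
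\begin{equation}\label{eq:g}
 \text{old label}=g\cdot f(\text{new label}).
\end{equation}

\medskip
\noindent{\bf Step 2: The new labels support a resolution.}
Add unused variables so that $f$ becomes surjective. Under $f$, the augmented free cellular complex of the new labels specializes to that of the old labels, except that the augmentation is multiplied by $g^{-1}$. This does not change its kernel. By Lemma \ref{lem:lift}, the new labels support a resolution. Lemma \ref{lem:euler} then gives
\begin{equation}\label{eq:zero}
 \sum_{B}(-1)^{\dim B}\deg_{a_z}B=0\qquad\text{for all }a_z.
\end{equation}
Take the alternating sum of the exponents in \eqref{eq:g} over all cells. By \eqref{eq:zero}, and Lemma \ref{lem:euler} for the old labels, $g$ is the greatest common divisor of the generators of $I$. In particular it is a monomial.

\medskip
\noindent{\bf Step 3: Each zone has degree one.}
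Fix $z=(\mu,Z)$. The sum $\delta=\sum_{a\in\mu}h_{a_z}$ does not change along edges, so it is constant. By \eqref{eq:h}, for each cell
\[ \sum_{a\in\mu}\deg_{a_z}B=\delta+\sum_{R\text{ a $z$-factor of }B}(|R|-1). \]
Multiply by $(-1)^{\dim B}$ and sum over $B$. The left side gives $0$ by \eqref{eq:zero}. The cells with a given $z$-factor $R$ are the $\Delta(R)\times B'$ with $B'\in Y_R$, and $\chi(Y_R)=1$ by Proposition \ref{prop:sheet}. Since also $\chi(C)=1$, we get
\[ \delta=\sum_{R\sus\mu,\ |R|\ge2}(-1)^{|R|}(|R|-1)=1. \]
The last equality holds because the sum over all $R\sus\mu$ vanishes when $|\mu|\ge2$, the empty set contributes $-1$, and singletons contribute $0$.

\medskip
\noindent{\bf Step 4: Conclusion.}
By Step 3 each new vertex label is squarefree, with exactly one variable from each $A_z$. Write $g=v_1\cdots v_r$, with repetitions allowed. For each $j$ add a color class with a single letter, mapping to $v_j$, and multiply all new labels by these letters. There are now $n$ color classes. Put the unused variables into any one of them.

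Now $f$ maps new labels exactly to old labels. So the vertices have distinct rainbow labels, forming a set $T$. By Lemma \ref{lem:lift}, $C$ supports a linear resolution of $I(T)$, and $I$ is a regular quotient of $I(T)$. In particular $T$ is acyclic.

For a cell $B$ and a zone $z$, equation \eqref{eq:h} gives
\[ 1=\delta=\sum_{a}c_{a_z}(B)+\#\{z\text{-factors of }B\}. \]
So either $B$ has one $z$-factor, which is then its range of $z$-coordinates, or the $z$-coordinate is constant on $B$. Thus the vertices of $B$ form a product set in $T$, and $B$ is the image of this cell of $C(T)$. This embeds $C$ in $C(T)$. Both support a minimal resolution of $I(T)$, so they have the same number of cells and are equal.
\end{proof}

For squarefree ideals we get a criterion which needs no thinness.

\begin{coro}\label{cor:sqfree}
Let $X$ be a pure complex. Then $J(X)$ is a regular quotient of a polarization of an Artin monomial ideal if and only if $I(X)$ has a box resolution.
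\end{coro}

\begin{proof}
Given a box resolution, take $T$ and $f$ from Theorem \ref{thm:box}. The elements of $T$ map bijectively to the squarefree generators of $I(X)$. So (i) and (ii) hold, and Theorem \ref{thm:join} applies.

Conversely, let $J(X)=f(J(T))$ be a regular quotient. By (i) and (ii), $f$ maps $C(T)$ isomorphically onto a complex of boxes with disjoint factors. The cells with label dividing $m(U)$ correspond to the cells of $C(T)$ with all letters in $f^{-1}(U)$. They form an acyclic or empty complex by Fact \ref{f:acyclic}.
\end{proof}

\section{Short Cohen-Macaulay complexes are balls}\label{sec:short}

We show that the local condition produces a box resolution, and then apply the previous section.

\subsection{The main result}

\begin{theorem}[Main Theorem]\label{thm:main}
For a thin complex $X$ which is CM over $k$, the following are equivalent.
\begin{itemize}
\item[a.] $X$ is short.
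\item[b.] $I(X)$ has a box resolution.
\item[c.] $J(X)$ is a regular quotient of a polarization of an Artin monomial ideal.
\end{itemize}
When they hold, $X$ is constructible, and is either a PL ball or a join of boundaries of simplices.
\end{theorem}

A triangulated ball is thin and CM, and its faces of codimension two whose link is a cycle are the interior ones. So this contains the statement boxed in the introduction.

\subsection{The box complex of a short complex}
We first need the case without boundary, due to \cite{DDS}. We include the argument.

\begin{lemma}\label{lem:closed}
Let $X$ be short and CM, with every ridge on two facets. Then there is a partition of $V$ whose transversals are exactly the cofacets. So $X$ is the join of the boundaries of the simplices on the blocks.
\end{lemma}

\begin{proof}
For a facet $F$ and $x\in F$, let $\phi(x)\notin F$ be the element such that $(F\setminus\{x\})\cup\{\phi(x)\}$ is a facet. The sets $\{a\}\cup\phi^{-1}(a)$, for $a\notin F$, partition $V$.

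Let $a=\phi(x)$, and let $\phi'$ be the map of the adjacent facet $(F\setminus\{x\})\cup\{a\}$. Then $\phi'(a)=x$. For $y\in F\setminus\{x\}$, the link of $F\setminus\{x,y\}$ is a cycle with consecutive vertices $\phi(y),x,y,a$. If $\phi(y)=a$ it is a triangle, and $\phi'(y)=x$. Otherwise it is a four-cycle, and $\phi'(y)=\phi(y)$. So both facets give the same partition.

As the dual graph is connected, all facets give this partition. Every cofacet is a transversal of it, and remains a cofacet when one element is replaced by another from its block. So all transversals occur.
\end{proof}

\begin{prop}\label{prop:short}
Let $X$ be short and CM. The complex $C$ of all boxes whose vertices are minimal generators of $I(X)$ is a box resolution.
\end{prop}

\begin{proof}
The generators are squarefree, of degree $n$ say, so each box has disjoint factors. For $U\sus V$ let $C[U]$ consist of the boxes with all factors in $U$. It is non-empty if and only if $V\setminus U$ is a face of $X$. We show by induction on $|U|$ that it is then acyclic. If $|U|=n$ it is a point.

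Otherwise let $L=\lk(V\setminus U)$, a short CM complex on $U$ of dimension $\ge0$. Its cofacets are the cofacets of $X$ contained in $U$. If every ridge of $L$ is on two facets, Lemma \ref{lem:closed} shows that $C[U]$ is a single box with its faces.

So suppose some ridge of $L$ is on only one facet. Since $L$ is thin with connected dual graph, it has no non-zero top-dimensional cycle. Being CM, it is acyclic. A box with label $m(U)$ would give a full-dimensional sphere in $L$, the join of the boundaries of its factors. So there is no such box, and
\[ C[U]=\bigcup_{v\in U}C[U\setminus\{v\}]. \]
For non-empty $\rho\sus U$, the intersection of the terms with $v\in\rho$ is $C[U\setminus\rho]$. It is non-empty exactly when $\rho\in L$, and is then acyclic by induction. By the nerve theorem $C[U]$ has the homology of $L$.
\end{proof}

\subsection{Constructibility}

\begin{proof}[Proof of Theorem \ref{thm:main}]
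Proposition \ref{prop:short} shows that a implies b. Corollary \ref{cor:sqfree} shows that b implies c. Theorem \ref{thm:join} shows that c implies a.

We prove that a short CM complex $X$ is constructible, by induction first on the dimension and then on the number of facets. We may assume there are at least two facets. Write $J(X)=f(J(T))$ with $T$ acyclic, where (i), (ii) and (iii) hold. Choose a letter $a$ which is in some, but not all, elements of $T$, and put
\[ T_1=\{t\in T\mid a\in t\},\qquad T_2=T\setminus T_1. \]
Both are intersections of $T$ with product sets, so they are acyclic. By Theorem \ref{thm:join}, the complexes $X_1$ and $X_2$ with cofacets $f(t)$, for $t$ in $T_1$ and $T_2$ respectively, are CM. They are full-dimensional in $X$, so they are short, and constructible by induction.

Their union is $X$ and they have no common facet. By Fact \ref{f:union}, $X_1\cap X_2$ is CM of dimension $\dim X-1$. Let $\rho$ be one of its facets. It is the common ridge of two facets of $X$, with cofacets $f(t_1)$ and $f(t_2)$ where $t_i\in T_i$. By (iii) we have $t_1\setminus t_2=\{a\}$. So the second of these facets is $\rho\cup\{f(a)\}$.

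Thus $X_1\cap X_2$ is a pure full-dimensional sub-complex of the link of $f(a)$ in $X$. It is therefore short, and constructible by induction. Hence $X$ is constructible. Fact \ref{f:ball} and Lemma \ref{lem:closed} give the last assertion.
\end{proof}

\section{The polarization of a triangulation}\label{sec:cons}

We show how to read off the polarization from the complex, and go through some classes of triangulations.

\subsection{Uniqueness}
For $v\in V$ let $G_v$ be the subgraph of the dual graph induced on the facets not containing $v$.

\begin{coro}\label{cor:unique}
Let $X$ be short and CM, and let $J(X)=f(J(T))$ be a regular quotient with $T$ acyclic.
\begin{itemize}
\item[a.] The used letters in $f^{-1}(v)$ correspond bijectively to the components of $G_v$. An element of $T$ contains the letter exactly when its facet is in the component.
\item[b.] $J(X)$ is itself a polarization of an Artin monomial ideal if and only if every $G_v$ is connected or empty.
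\item[c.] The dual graph of $X$ determines $T$, up to renaming, unused letters and constant coordinates. If all elements of $V$ are vertices, it thus determines the Artin ideal, and the graded Betti numbers of $J(X)$.
\end{itemize}
\end{coro}

\begin{proof}
By Theorem \ref{thm:join} we may identify the dual graphs of $X$ and $X(T)$.

a. The nodes of $G_v$ are the union of the sets $T_a=\{t\mid a\in t\}$, for used $a\in f^{-1}(v)$. Each $T_a$ is acyclic and so connected. They are disjoint by (i). An edge between two of them would exchange two letters of $f^{-1}(v)$, against (ii).

b. If the condition holds, $f$ is injective on the used letters. So $X$ is $X(T)$, after its cone points are taken as the unused letters. For the converse apply a with $f$ the identity.

c. Call two edges of the dual graph related if they are in a common triangle, or are opposite in an induced four-cycle. Related edges change the same coordinate of $T$. We claim that the edges changing a given coordinate form a single class of the equivalence relation this generates.

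The proof of Theorem \ref{thm:box}, applied to $C(T)$, presents $X(T)$ by a set $T'$ whose non-constant coordinates are the zones. By a and b, the used letters of $T'$ map bijectively to those of $T$. Each zone lies within one color, and each $t$ has exactly one letter from each zone and from each color. So the zones are the non-constant coordinates of $T$. Within a zone $(\mu,Z)$, the edges with a given factor $\{a,b\}$ are connected through squares, since sheets are connected. The different pairs in $\mu$ are connected through the triangles of a cell $\Delta(\mu)\times\{w\}$, with $w$ a vertex of $Z$. This proves the claim.

Two elements of $T$ agree in a coordinate if and only if they are joined by a path avoiding the corresponding class, as each $T_a$ is connected. This recovers $T$. A constant coordinate gives an element of $V$ which is in no facet, and the last statement follows.
\end{proof}

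\subsection{Examples}

\begin{exam}
A triangulated disc derives from an Artin monomial ideal if and only if its interior vertices have degree three or four. Stacked balls have no interior faces of codimension two, and so always derive from one, as shown in \cite{FO}. The barycentric subdivision of a ball of dimension $\ge2$ never does, since it has hexagons as links.
\end{exam}

\begin{exam}
The canonical triangulation of the order polytope of a poset $P$ is the order complex of its lattice of down-sets. A face of codimension two is a maximal chain with two elements removed. If they are not consecutive, the link has at most four vertices. If they are consecutive and one is the top or bottom element, it is a cone. Otherwise it is the proper part of an interval of length three. This is a cycle only for a Boolean interval, and then it is a hexagon.

So the triangulation derives from an Artin monomial ideal if and only if $P$ has no antichain of three elements. This includes the staircase triangulations of products of two simplices.
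\end{exam}

The main theorem also recognizes spheres which may have many long links.

\begin{coro}
Let $X$ be a Gorenstein$^*$ complex over $k$, that is, $X$ and all its links have the homology of spheres of their dimensions. Suppose the closed star of some vertex $v$ contains every face of codimension two which is on five or more facets. Then $X$ is a PL sphere.
\end{coro}

\begin{proof}
Gorenstein$^*$ complexes are doubly CM \cite[Sec.~III.3]{St}, so the deletion $D$ of $v$ is CM of the same dimension. If the link in $D$ of a face of codimension two is a cycle, it is the whole link in $X$, and the face is outside the closed star of $v$. So $D$ is short. The ridges on only one facet of $D$ are the facets of $\lk v$. Hence $D$ is a PL ball with boundary $\lk v$, and $X$ is this ball with its boundary coned off.
\end{proof}

\section{Further problems}\label{sec:further}

Problems 1 and 3 of \cite{FGM}, on constructions of acyclic sets and on polytopal boundaries, are not addressed here. Our results raise two more questions.

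The example showing that pentagons must be excluded is not CM in characteristic two.

\begin{problem}
Let $X$ be thin and CM over every field, and suppose all cycles among its links in codimension two have length at most five. Must $X$ be a ball or a sphere?
\end{problem}

For complexes which are not thin, Corollary \ref{cor:sqfree} is a criterion, but not a local one.

\begin{problem}
What is the complexity of deciding whether a monomial ideal with linear resolution has a box resolution?
\end{problem}

\end{document}
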